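\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\yes}{\mathrm{Y}}
\newcommand{\no}{\mathrm{N}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title{Sharp Constant and Optimal Tolerance in Support Size Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
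We show that $(1+o(1))\frac{1-\eps}{\eps}\cdot\frac{n}{\ln n}$ samples are necessary and sufficient to distinguish distributions with support size at most $n$ from those $\eps$-far from having such a support. This identifies the constant in the $\Theta(\frac{n}{\eps\log n})$ bound of Wang (2026) and of Bao, Gao, and Yao (2026). As a generalization, we show that distinguishing distance at most $\eps_1$ from distance at least $\eps_2$ takes $\Theta(\frac{\eps_2}{(\eps_2-\eps_1)^2}\cdot\frac{n}{\log n})$ samples for $\eps_2$ bounded away from $1$, answering a question of Ferreira Pinto Jr.\ and Harms. Both results come with the optimal dependence on the failure probability.
\end{abstract}

\section{Introduction}

No finite sample reveals how many species a population contains, because arbitrarily many of them may be too rare to be seen. One can still ask whether $n$ species account for the whole population or every choice of $n$ species misses a noticeable part of it. For a distribution $p$ on $\mathbb N$ with weights $p_{(1)}\ge p_{(2)}\ge\cdots$, the smallest mass missed is
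\[
\Delta_n(p)=\sum_{i>n}p_{(i)},
\]
which is also the total variation distance from $p$ to the distributions of support size at most $n$.

\begin{problem}[Support size testing]
Let $0\le\eps_1<\eps_2<1$ and $0<\delta\le1/3$. From independent samples of $p$, decide between
\[
\textup{Yes: }\Delta_n(p)\le\eps_1\qquad\text{and}\qquad\textup{No: }\Delta_n(p)\ge\eps_2,
\]
with error probability at most $\delta$ in both cases. Let $m^*(n,\eps_1,\eps_2,\delta)$ be the least number of samples that suffices.
\end{problem}

The standard problem is the case $\eps_1=0$, $\eps_2=\eps$. For constant $\delta$, Ferreira Pinto Jr.\ and Harms \cite{FH} solved it with $O(\frac{n}{\eps\log n}\log\min\{1/\eps,n\})$ samples. Wang \cite{Wang} and, independently, Bao, Gao, and Yao \cite{BGY} improved this to $O(\frac{n}{\eps\log n})$. For small $\eps$, this matches up to a constant factor the lower bound that follows from \cite{VV,WY}. We determine the leading constant, uniformly in $\eps$ and $\delta$. Throughout, logarithms are natural and $h=\log(1/\delta)$.

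\begin{theorem}[Sharp support size testing]\label{thm:sharp}
There is an absolute constant $L_0$ such that, whenever $0<\eps<1$ and $L:=\log((1-\eps)^2n/h)\ge L_0$,
\[
m^*(n,0,\eps,\delta)=\left(1+O\left(\frac{\log L}{L}\right)\right)\frac{1-\eps}{\eps}\cdot\frac nL .
\]
The implied constant is absolute.
\end{theorem}

In particular, for $\eps$ bounded away from $1$, the problem has a sharp threshold at $\frac{1-\eps}{\eps}\cdot\frac{n}{\log n}$ samples. Slightly below it, error $1/3$ is unattainable. Slightly above it, the error is $\exp(-n^{\Omega(1)})$.

\subsection{Generalization: Tolerant support size testing}

For $\eps_1>0$, histogram learning gives $O(\frac{n}{(\eps_2-\eps_1)^2\log n})$ samples under the promise $|\supp(p)|=O(n)$. In \cite[Section 1.4]{FH}, it is asked whether $\frac{n}{\log n}\cdot\widetilde O((\eps_2-\eps_1)^{-2})$ samples suffice without the promise. We show that they do, with no logarithmic loss and with a further saving of a factor $\eps_2$, and that this is optimal.

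\begin{theorem}[Optimal tolerant testing]\label{thm:tol}
For all $n,\eps_1,\eps_2,\delta$,
\begin{equation}\label{eq:tol}
m^*(n,\eps_1,\eps_2,\delta)=O\left(\frac{\eps_2}{(\eps_2-\eps_1)^2}\cdot r\right),\qquad r=r(n,h):=\frac{n}{\log(e+n/h)}+h.
\end{equation}
For every fixed $c>0$, this is tight up to a constant factor throughout the range $\eps_2\le1-c$.
\end{theorem}

Thus tolerance $\eps_1=\eps_2/2$ costs only a constant factor. Our methods also cover $\eps_2\to1$.

\begin{theorem}[Large distances]\label{thm:large}
If $\eps_1\le1/2$ and $\eps_2=1-\rho\ge3/4$, then
\[
m^*(n,\eps_1,\eps_2,\delta)=\Theta\left(\frac{\rho n}{\log(e+\rho^2n/h)}+\min\{n,\sqrt{nh}\}+\frac{h}{\log(1/\max\{\eps_1,\rho\})}\right).
\]
\end{theorem}

Theorems \ref{thm:tol} and \ref{thm:large} give the order of $m^*$ for all parameters with $\eps_1\le1/2$. We do not determine the order as $\eps_1\to1$, or the leading constant for $\eps_1>0$.

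\subsection{Implications in effective support size and distribution-free testing}

Let $\eff_\eps(p)=\min\{k:\Delta_k(p)\le\eps\}$. With $O(\frac{n}{\eps\log n})$ samples, Wang \cite[Theorem 1.2]{Wang} finds a number between $\min\{\eff_\eps(p),n\}$ and $|\supp(p)|$. At the same cost, the upper end can be lowered to $\eff_{\eps/2}(p)$.

\begin{corollary}
With the number of samples in \eqref{eq:tol}, one can output $\widehat S$ such that, with probability at least $1-\delta$,
$\min\{\eff_{\eps_2}(p),n\}\le\widehat S\le\eff_{\eps_1}(p)$.
\end{corollary}
\begin{proof}
On one sample, run the tester for every $k\le n$ with error $\delta/n$. Output the least $k$ answered Yes, or $n$ if there is none. The cost is as claimed because $r(k,h+\log n)=O(r(n,h))$ for $k\le n$.
\end{proof}

Let $\mathcal H_n$ be the class of functions $\mathbb N\to\{0,1\}$ that take the value $1$ at most $n$ times. The optimal tester for $\mathcal H_n$ in \cite[Theorem 1.3]{Wang} also has a tolerant version.

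\begin{corollary}
Given examples $(x,f(x))$ with $x\sim p$, the bounds of Theorem \ref{thm:tol} hold for deciding whether $\inf_{g\in\mathcal H_n}\Pr_{x\sim p}[f(x)\ne g(x)]$ is at most $\eps_1$ or at least $\eps_2$.
\end{corollary}
\begin{proof}
This distance is the sum of all but the $n$ largest numbers $p_if(i)$. For the upper bound, apply Lemma \ref{lem:estimate} to the counts of examples labeled $1$. For the lower bound, take $f\equiv1$.
\end{proof}

\subsection{Techniques}

We use Poissonized sampling, in which the counts $N_i\sim\Poi(\lambda_i)$ are independent, with intensities $\lambda_i=mp_i$.

\paragraph{The approach of \cite{FH,Wang}.}
These testers estimate $\sum_ig(\lambda_i)$ for a function $g$ built from a Chebyshev polynomial, and use concavity to control the light elements. Wang tries several functions, one for each possible scale of $p_{(n)}$, and falls back on the number of distinct samples when $p_{(n)}$ is large. We keep this structure and change the class of functions.

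\paragraph{Step 1: From degree to bandwidth.}
If $g(z^2)$ is bounded on $\mathbb R$ and has exponential type $2B$, then $g(\lambda)$ has an unbiased estimator of size about $e^{B^2/2}$. The noise from $n$ elements is about $e^{B^2/2}\sqrt n$, so we can afford $B^2\approx\log n$.

\paragraph{Step 2: The extremal function.}
Let $\rho=1-\eps$ and
\begin{equation}\label{eq:sc}
\sn(z)=\rho\sin z+\eps z\cos z,\qquad \cs(z)=\rho\cos z-\eps z\sin z,\qquad \sn^2+\cs^2=\rho^2+\eps^2z^2 .
\end{equation}
The function $g(\lambda)=\sn(B\sqrt\lambda)^2/B^2$ has slope $1$ at $0$ and is at most $\rho^2/B^2+\eps^2\lambda$. A mass $\eps$ of very light elements contributes $\eps m$ to $\sum_i g(\lambda_i)$, whereas a Yes instance gives at most $\rho^2n/B^2+\eps^2m$. These separate exactly when $m>\rho n/(\eps B^2)$. Translates of $g$ handle the other No instances.

\paragraph{Step 3: Hard instances from the zeros.}
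We place the Yes instance on the zeros of $\cs$ and the No instance on the zeros of $\sn$. A contour integral of $1/(\sn\cs)$ shows that the difference between their count statistics is damped by $e^{-B^2/2}$. The exponent is the same as in Step 1, which is why the constants match.

\paragraph{Step 4: Tolerance.}
We have $m\Delta_n(p)=\max_{t\ge0}(\sum_i\min\{\lambda_i,t\}-nt)$. We smooth $\min\{\lambda,t\}$ in the variable $\sqrt\lambda$. This incurs a relative error $\alpha$ on light elements and an additive error $O(1/(\alpha\log n))$ on heavy ones, so the bias does not depend on the true support size.

\subsection{Related work}

The tester of \cite{BGY} uses a Fej\'er polynomial. At $\eps=0$, our $g$ is a band-limited analogue of it. Bessel functions of $\sqrt\lambda$ occur in the smoothed estimators of \cite{OSW}, and Lemma \ref{lem:band} is in the spirit of the classical bound $|L_j(x)|\le e^{x/2}$ for Laguerre polynomials. Polyanskiy and Wu \cite{PW} combine complex analysis with the duality between linear estimators and two-point bounds to find sharp exponents for unseen species. Lemma \ref{lem:quad} is a quadrature formula of the kind familiar from de Branges spaces \cite{dB}. Our tolerant lower bound follows the pattern of \cite{CL,JHW}, where indistinguishable priors differ in their mean absolute value.

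\section{Preliminaries}

For a nonnegative summable vector $\lambda$, let $T(\lambda)=\sum_{i>n}\lambda_{(i)}$. Its \emph{counts} are independent variables $N_i\sim\Poi(\lambda_i)$. We write $a\lesssim b$ for $a=O(b)$ and $\sinc z=(\sin z)/z$. Note that $h>1$.

An entire function $g$, real on $\mathbb R$, has \emph{bandwidth} $\omega$ if $z\mapsto g(z^2)$ has exponential type at most $\omega$. Then $g'$ has bandwidth $\omega$ as well. Define $g^\sharp(j)=\frac{d^j}{d\lambda^j}(e^\lambda g(\lambda))|_{\lambda=0}$. Taylor expansion and the product rule give
\begin{equation}\label{eq:sharp}
\E_{N\sim\Poi(\lambda)}[g^\sharp(N)]=g(\lambda),\qquad g^\sharp(0)=g(0),\qquad g^\sharp(j+1)-g^\sharp(j)=(g')^\sharp(j).
\end{equation}
The next three lemmas are proved in Appendix \ref{app:prelim}.

\begin{lemma}\label{lem:band}
Let $g$ have bandwidth $\omega\ge1$, and let $A_\omega=3\omega e^{\omega^2/8}$. For all $j\ge0$,
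\[
|g^\sharp(j)|\le A_\omega\sup_{\lambda\ge0}|g(\lambda)|,\qquad \sqrt j\,|g^\sharp(j)|\le A_\omega\sup_{\lambda\ge0}\sqrt\lambda\,|g(\lambda)| .
\]
\end{lemma}

\begin{lemma}\label{lem:conc}
Suppose that $f(0)=0$ and $|f(j+1)-f(j)|\le A$ for all $j$. For each $i$, choose $v_i$ in any of the following ways:
\begin{itemize}
\item[(a)] $v_i=\lambda_i$;
\item[(b)] $v_i=1$, provided that $|f|\le A$;
\item[(c)] $v_i=\lambda_i^2$, provided that $f(1)=0$;
\item[(d)] $v_i=v$, provided that $|f(j+1)-f(j)|\le A\sqrt{v/(j+1)}$ for all $j$.
\end{itemize}
Then, for $x>0$, with probability at least $1-2e^{-x}$,
\[
\Big|\sum_i\big(f(N_i)-\E f(N_i)\big)\Big|\lesssim A\Big(\sqrt{x\textstyle\sum_iv_i}+x\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:plug}
If $0<\alpha\le1/4$ and $\tau=\lambda_{(n)}\ge\alpha^{-2}$, then
\[
\E e^{-\alpha T(N)}\le\exp\big(ne^{-\alpha^2\tau/2}-\alpha(1-2\alpha)T(\lambda)\big).
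\]
\end{lemma}

For the lower bounds we use the affinity $\Aff(\mathsf P,\mathsf P')=\sum_x\sqrt{\mathsf P(x)\mathsf P'(x)}$. It is multiplicative over products and satisfies $1-d_{\rm TV}\le\Aff\le\sqrt{1-d_{\rm TV}^2}$.

\begin{fact}[Le Cam's method]\label{fact:lecam}
If $\Aff(\mathsf P,\mathsf P')^2\ge\delta^{1/100}$, the two error probabilities of any test between $\mathsf P$ and $\mathsf P'$ sum to more than $2.1\delta$. Consequently, $m^*(n,\eps_1,\eps_2,\delta)>m$ if there are random intensity vectors $\lambda^\yes,\lambda^\no$ and a number $W_0$ such that:
\begin{itemize}
\item[(i)] the laws of their counts have squared affinity at least $\delta^{1/100}$;
\item[(ii)] with probability at least $1-\delta/100$, $T(\lambda^\yes)\le\eps_1\|\lambda^\yes\|_1$;
\item[(iii)] with probability at least $1-\delta/100$, $T(\lambda^\no)\ge\eps_2\|\lambda^\no\|_1$ and $\|\lambda^\no\|_1\ge W_0$;
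\item[(iv)] $\Pr[\Poi(W_0)<m]\le\delta/100$.
\end{itemize}
\end{fact}
\begin{proof}
The first claim follows from $1-(1-2.1\delta)^2\le\min\{0.91,4.2\delta\}<\delta^{1/100}$. For the second, answer Yes if the counts sum to less than $m$. Otherwise, order the observations randomly and give the first $m$ to the supposed tester. The errors sum to at most $2.03\delta$, a contradiction.
\end{proof}

Finally, fix the probability density $\kappa(x)\propto\sinc^{10}(x/10)$ on $\mathbb R$. It is even and entire, and
\begin{equation}\label{eq:kernel}
|\kappa(x+iy)|\lesssim e^{|y|}(1+|x|)^{-10}.
\end{equation}
Its characteristic function $\widehat\kappa$ is a multiple of a tenfold convolution of an indicator, so it is nonnegative and supported on $[-1,1]$.

\section{The Testers}

\subsection{The sharp tester}\label{sec:sharp-tester}

Assume $L\ge L_0$. Set
\[
\rho=1-\eps,\quad Q=\rho^2n=he^L,\quad \eta=\frac1L,\quad B^2=L-14\log L,\quad m=(1+\eta)\frac{\rho n}{\eps B^2},\quad \Gamma=\frac{\eta Q}{B^2}.
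\]
Then $\Gamma\ge Q/L^2$ and
\begin{equation}\label{eq:gap}
Q/B^2+\eps^2m=\eps m-\Gamma .
\end{equation}
With $\sn$ as in \eqref{eq:sc}, define entire functions $P$ and $g_t$ by
\[
P(z^2)=\left(\frac{\sn(Bz)}{B}\sinc\frac zB\right)^2,\qquad g_0=P,\qquad g_t(\lambda)=t-\frac{t}{P(-t)}P(\lambda-t)\quad(t>0).
\]
Draw $M\sim\Poi(m)$ samples, with counts $N_i$. Let $D$ be the number of distinct samples, and let $Z_t=\sum_ig_t^\sharp(N_i)-nt$. There are two cases.
\begin{enumerate}
\item $\rho\ge L^{-2}$. Let $\mathcal G$ be the set of multiples of $\Gamma/(4n)$ in $[0,L+1]$. Answer No if and only if $D>n$ or $\max_{t\in\mathcal G}Z_t>\eps m-\Gamma/2$.
\item $\rho<L^{-2}$. Answer No if and only if $U:=M-Z_0<\rho m+\Gamma/2$.
\end{enumerate}

\subsection{The tolerant tester}\label{sec:tol-tester}

Let $0<\alpha\le1/4$, and let $C_1$ be a large absolute constant. Set
\[
\ell=\log(e+n/h),\qquad \beta=\frac{C_1}{\alpha\ell},\qquad t_0=\frac{2\ell}{\alpha^2},\qquad R=\frac{8n}{\alpha\delta}.
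\]
Let $Y=X/\sqrt\ell$, where $X$ has density $\kappa$. For $t\ge0$, put $u=\sqrt{(t+\beta)/(1+\alpha)}$ and
\[
G(\theta)=\E\min\{(\theta+Y)^2,u^2\}-\E\min\{Y^2,u^2\},\qquad \widetilde g_t(\theta^2)=(1+\alpha)G(\theta).
\]
Given two independent count vectors $N,N'$ with the same intensities $\lambda$, let
\begin{gather*}
\widetilde{\mathcal G}=\big\{\min\{t_0,\beta\lceil x/\beta\rceil\}:x\ge0,\ |x-N'_{(n)}|\le R\big\},\\
\widetilde Z_t=\sum_i\widetilde g_t^{\,\sharp}(N_i)-nt,\qquad
\widehat T=\max\Big\{T(N),\ \max_{t\in\widetilde{\mathcal G}}\widetilde Z_t\Big\}.
\end{gather*}
The tester takes $\gamma=\eps_2-\eps_1$, $\alpha=\gamma/(8\eps_2)$, and $\lambda=mp$ with $m=C_2r/(\alpha\gamma)$, for a large absolute constant $C_2$. It answers No if and only if $\widehat T>(\eps_1+\eps_2)m/2$.

\section{Correctness}

\subsection{The sharp tester}

Here $o(\cdot)$ refers to $L\to\infty$, uniformly in all other parameters.

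\begin{lemma}\label{lem:major}
For $t\ge0$, the function $g_t$ has bandwidth $2B+2/B$, vanishes at $0$, and satisfies
\[
\min\{\lambda,t\}\le g_t(\lambda)\le t+\min\{\rho^2/B^2+\eps^2\lambda,\ B^2\}\qquad(\lambda\ge0).
\]
\end{lemma}
\begin{proof}
The bandwidth of $P$ is $2B+2/B$, and translation preserves it because $|z^2-t|^{1/2}\le|z|+\sqrt t$. By \eqref{eq:sc} and $|\sn(x)|\le|x|$, we have $0\le P(x)\le\min\{\rho^2/B^2+\eps^2x,B^2\}$ for $x\ge0$. This settles $t=0$. Next,
\[
-P(-y^2)=\left(\frac{\rho\sinh(By)+\eps By\cosh(By)}{B}\cdot\frac{\sinh(y/B)}{y/B}\right)^2 .
\]
Hence $-P(-x)=x+\cdots$ has nonnegative Taylor coefficients. It follows that $0<-t/P(-t)\le1$, which gives both bounds for $\lambda\ge t$. It also follows that $g_t$ is increasing and concave on $[0,t]$. Since $g_t(0)=0$ and $g_t(t)=t$, we get $\lambda\le g_t(\lambda)\le t$ there.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
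Since $m\ge Q/L$, we have $\Pr[M>(1+\eta)m]\le e^{-\eta^2m/3}\le\delta/2$. We may therefore stop after $(1+\eta)m$ samples, and it suffices to show that the Poissonized tester errs with probability at most $\delta/2$.

By Lemmas \ref{lem:band} and \ref{lem:major}, for $t\le L+1$ the function $g_t^\sharp$ and its increments are bounded by
\[
A\lesssim L\cdot Be^{B^2/2}\le L^{-11/2}e^{L/2}.
\]
If $|\supp(p)|\le n$, then Lemma \ref{lem:major} and \eqref{eq:gap} give
\begin{equation}\label{eq:yes}
\E Z_t\le\eps m-\Gamma\qquad\text{for all }t\ge0.
\end{equation}

\emph{Case 1: $\rho\ge L^{-2}$.} Here $n\le L^4Q$ and $|\mathcal G|\lesssim L^7$. Suppose that $\E D\le2n$. Then $\sum_i\min\{\lambda_i,1\}\le2\sum_i(1-e^{-\lambda_i})\le4n$. Apply Lemma \ref{lem:conc}(a,b) with $x=hL$ and a union bound. With probability at least $1-\delta/2$,
\begin{equation}\label{eq:noise}
\max_{t\in\mathcal G}|Z_t-\E Z_t|\lesssim A\sqrt{nhL}\lesssim Q/L^3=o(\Gamma).
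\end{equation}
A Yes instance has $D\le n$ surely, so it is accepted by \eqref{eq:yes} and \eqref{eq:noise}. For a No instance, let $\tau=\lambda_{(n)}$. There are three possibilities.
\begin{itemize}
\item $\E D>2n$. The Chernoff bound gives $\Pr[D\le n]\le e^{-n/4}\le\delta/2$.
\item $\tau>L$. We have $D\le n$ exactly when $T(N)=0$. Lemma \ref{lem:plug} with $\alpha=1/4$ bounds this probability by $\exp(ne^{-L/32}-\eps m/8)$. This is at most $\delta/2$, since $\eps m\ge n/L^3$ and $n\ge he^L$.
\item $\E D\le2n$ and $\tau\le L$. The least $t\in\mathcal G$ with $t\ge\tau$ has $\E Z_t\ge T(\lambda)-n(t-\tau)\ge\eps m-\Gamma/4$. By \eqref{eq:noise}, the tester rejects with probability at least $1-\delta/2$.
\end{itemize}

\emph{Case 2: $\rho<L^{-2}$.} We have $U=\sum_i\psi^\sharp(N_i)$, where $\psi(\lambda)=\lambda-P(\lambda)$. Explicitly,
\[
\psi(\theta^2)=\theta^2\Big(1-\big(\rho\sinc(B\theta)+\eps\cos(B\theta)\big)^2\sinc^2(\theta/B)\Big).
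\]
Therefore $\min\{\lambda,\lambda^2/B^2\}\lesssim\psi(\lambda)\le\lambda$ and $\psi(\lambda)\lesssim B^2\lambda^2$. In particular, $\psi^\sharp(0)=\psi^\sharp(1)=0$ and $\sum_i\min\{\lambda_i,\lambda_i^2\}\lesssim B^2\E U$. By Lemma \ref{lem:conc}(a,c) and the AM--GM inequality, with probability at least $1-\delta/2$,
\[
|U-\E U|\le L^{-2}\E U+O\big(L^2(A+1)^2B^2h\big)=L^{-2}\E U+o(\Gamma).
\]
For a Yes instance, \eqref{eq:yes} gives $\E U\ge\rho m+\Gamma$. For a No instance, the $n$ largest intensities sum to at most $\rho m$, and all others are at most $\rho m/n$. Hence
\[
\E U\le\rho m+O(B^2\rho m^2/n)=\rho m+O(\rho L\Gamma)=\rho m+o(\Gamma).
\]
Since $L^{-2}\rho m=O(\Gamma/L)$, the threshold $\rho m+\Gamma/2$ separates the two cases.
\end{proof}

\subsection{The tolerant tester}

\begin{lemma}\label{lem:sandwich}
For $t\ge0$, the function $\widetilde g_t$ has bandwidth $\sqrt\ell$, vanishes at $0$, and satisfies, for $\lambda>0$,
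\[
\min\{\lambda,t\}\le\widetilde g_t(\lambda)\le\min\{(1+\alpha)\lambda,\ t+\beta\},\qquad
|\widetilde g_t'(\lambda)|\le3\min\big\{1,\sqrt{(t+\beta)/\lambda}\big\}.
\]
\end{lemma}
\begin{proof}
Let $\kappa_Y$ be the density of $Y$, and let $\sigma^2=\E Y^2\asymp1/\ell$. Up to an additive constant, $G(\theta)$ equals $-\int_{-u}^u(u^2-y^2)\kappa_Y(y-\theta)\,dy$. By \eqref{eq:kernel}, it is even and entire, of type at most $\sqrt\ell$. Moreover, $G(0)=G'(0)=0$ and
\[
G'(\theta)=2\E\big[(\theta+Y)\mathbf 1_{\{|\theta+Y|<u\}}\big],\quad
G''(\theta)=2\Pr[|\theta+Y|<u]-2u\big(\kappa_Y(u-\theta)+\kappa_Y(u+\theta)\big).
\]
Since $G''\le2$ and $G\le u^2$, we have $G(\theta)\le\min\{\theta^2,u^2\}$, which is the upper bound. Also $|G'|\le2u$.

Write $\lambda=\theta^2$ with $\theta>0$. As $(1+\alpha)(1-\alpha/2)\ge1$, it remains to show that
\begin{equation}\label{eq:G}
G(\theta)\ge\min\{(1-\alpha/2)\lambda,\ u^2-\beta/2\},\qquad |G'(\theta)|\le4\theta .
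\end{equation}
Note that $u^2\ge\beta/2$, so $\sigma^2/u^2\lesssim\alpha/C_1$.

If $\theta\le u/2$, then Chebyshev's inequality and $\kappa_Y(y)\lesssim\sigma^2/|y|^3$ give $2-\alpha\le G''\le2$ on $[0,\theta]$. This implies \eqref{eq:G}.

If $\theta>u/2$, then $\sigma^2\le\alpha\lambda/4$, and so $|G'(\theta)|\le2(\theta+\sigma)\le4\theta$. By the identity $2\min\{a,b\}=a+b-|a-b|$ and the Cauchy--Schwarz inequality,
\[
G(\theta)+\sigma^2\ge\E\min\{\lambda+2\theta Y,u^2\}\ge y_0:=\tfrac12\Big(\lambda+u^2-\sqrt{(\lambda-u^2)^2+4\lambda\sigma^2}\Big).
\]
We have $(\lambda-y_0)(u^2-y_0)=\lambda\sigma^2$. Hence $\lambda-y_0\le\alpha\lambda/4$ or $u^2-y_0\le4\sigma^2/\alpha$. Since $5\sigma^2/\alpha\le\beta/2$ for large $C_1$, either alternative gives \eqref{eq:G}.
\end{proof}

\begin{lemma}\label{lem:estimate}
For every nonnegative summable $\lambda$, with probability at least $1-\delta$,
\[
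|\widehat T-T(\lambda)|\le2\alpha T(\lambda)+O(r/\alpha).
\]
\end{lemma}
\begin{proof}
Write $T=T(\lambda)$ and $\tau=\lambda_{(n)}$, and condition on $N'$. Let $t\le t_0$. By \eqref{eq:sharp} and Lemmas \ref{lem:band} and \ref{lem:sandwich}, the function $\widetilde g_t^{\,\sharp}$ satisfies the hypotheses of Lemma \ref{lem:conc}(d) with
\[
A=6A_{\sqrt\ell}\lesssim\sqrt\ell\,e^{\ell/8},\qquad v=t_0+\beta+1\lesssim\ell/\alpha^2.
\]
Use (d) for the $n$ largest intensities and (a) for the rest. Since $|\widetilde{\mathcal G}|\lesssim n\ell/\delta$ and $\log n\le\ell+\log h$, a union bound needs only $x\lesssim h\ell$. With probability at least $1-\delta/4$, every $t\in\widetilde{\mathcal G}$ therefore satisfies
\begin{align}
|\widetilde Z_t-\E\widetilde Z_t|&\le O\Big(A\sqrt{h\ell(T+n\ell/\alpha^2)}+Ah\ell\Big)\notag\\
&\le\alpha T+O\big(A^2h\ell+A\ell\sqrt{nh}\big)/\alpha\ \le\ \alpha T+O(r/\alpha).\label{eq:tolnoise}
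\end{align}
The last step uses $\sqrt{nh}\le he^{\ell/2}$ and $he^\ell/\ell\le er$.

\emph{Upper bound on $\widehat T$.} Lemma \ref{lem:sandwich} gives $\E\widetilde Z_t\le(1+\alpha)T+n\beta$, and $n\beta\lesssim r/\alpha$. Also, $T(N)$ is at most the total count outside the $n$ largest intensities, which is $\Poi(T)$. So $T(N)\le(1+\alpha)T+O(h/\alpha)$ with probability at least $1-\delta/4$. Together with \eqref{eq:tolnoise}, this proves the upper bound.

\emph{Lower bound on $\widehat T$.} If $\tau>t_0$, then $ne^{-\alpha^2\tau/2}\le ne^{-\ell}\le h$. Lemma \ref{lem:plug} and Markov's inequality give $T(N)\ge(1-2\alpha)T-O(h/\alpha)$ with probability at least $1-\delta/4$.

Suppose now that $\tau\le t_0$. If $N'_{(n)}<\tau-x$, some element of rank at most $n$ in $\lambda$ has count below $\tau-x$. If $N'_{(n)}>\tau+x$, some element of rank at least $n$ has count above $\tau+x$. By stochastic monotonicity of the Poisson law and Chebyshev's inequality, these events have probabilities at most $n\tau/x^2$ and $(\tau+T)/x^2$, respectively. As $\ell\le2n$, it follows that
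\[
\Pr\big[N'_{(n)}\notin[\tau-R,\ \tau+R+\alpha T/n]\big]\le\frac{2nt_0}{R^2}+\frac{n}{4\alpha R}\le\frac\delta4 .
\]
Outside this event, $\widetilde{\mathcal G}$ contains some $t\in[\tau,\tau+\alpha T/n+\beta]$. For this $t$, Lemma \ref{lem:sandwich} gives $\E\widetilde Z_t\ge T-n(t-\tau)\ge(1-\alpha)T-n\beta$. Now apply \eqref{eq:tolnoise}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:tol}]
Run the tester with $\delta/2$ in place of $\delta$. For large $C_2$, the term $O(r/\alpha)$ in Lemma \ref{lem:estimate} is less than $\gamma m/4$. Since $2\alpha\eps_2=\gamma/4$, we get $\widehat T<(\eps_1+\gamma/2)m$ in the Yes case and $\widehat T>(\eps_2-\gamma/2)m$ in the No case. The tester draws $\Poi(2m)$ samples, which exceeds $8m$ with probability at most $e^{-2m}\le\delta/2$.
\end{proof}

\section{Lower Bounds}

\subsection{The sharp constant}

\begin{lemma}\label{lem:quad}
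Let $0<\eps<1$ and $\rho=1-\eps$. The zero sets $\mathcal S$ of $\sn$ and $\mathcal C$ of $\cs$ are real and disjoint. With $w(x)=\eps\rho/(\rho+\eps^2x^2)$,
\begin{equation}\label{eq:sums}
w(0)=\eps,\qquad\sum_{x\in\mathcal S}w(x)=1,\qquad\sum_{x\in\mathcal C}\frac{w(x)}{x^2}=\frac\eps\rho .
\end{equation}
If $\Phi$ is entire and decays exponentially in every horizontal strip, then for $y\ge1$,
\begin{equation}\label{eq:quad}
\Big|\sum_{x\in\mathcal S}w(x)\Phi(x)-\sum_{x\in\mathcal C}w(x)\Phi(x)\Big|\le2\eps\rho e^{-2y}\int_{\mathbb R}\big(|\Phi(x+iy)|+|\Phi(x-iy)|\big)\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Let $E(z)=(\rho+i\eps z)e^{iz}$. Then $E(\pm z)=\cs(z)\pm i\sn(z)$, so $4i\sn\cs=E(z)^2-E(-z)^2$. For $y=\operatorname{Im}z>0$, we have $|E(z)|\le e^{-2y}|E(-z)|$ and $|E(-z)|\ge(\rho+\eps y)e^y$. By conjugate symmetry, all zeros of $\sn\cs$ are real, and $|\sn\cs|\ge e^{2|y|}/8$ when $|y|\ge1$.

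Direct differentiation gives $\sn'\cs-\sn\cs'=\rho+\eps^2z^2$. Hence the zeros of $\sn\cs$ are simple, and $\eps\rho/(\sn\cs)$ has residue $w(x)$ at $x\in\mathcal S$ and $-w(x)$ at $x\in\mathcal C$.

Consider the boundary of the square with corners $(k+\frac14)\pi(\pm1\pm i)$, for integers $k\to\infty$. On it, $E(z)/E(-z)=-(1+o(1))e^{2iz}$ stays away from $\pm1$. So $\sn/\cs$, $\cs/\sn$, and $1/(\sn\cs)$ are uniformly bounded there. Integrating $\eps\rho\Phi/(\sn\cs)$ around the part of the square with $|\operatorname{Im}z|\le y$ gives \eqref{eq:quad}.

It also follows that the residues of each of
\[
\frac{\eps\rho\,\cs(z)}{\sn(z)(\rho^2+\eps^2z^2)}\qquad\text{and}\qquad\frac{\eps\rho\,\sn(z)}{\cs(z)z^2(\rho^2+\eps^2z^2)}
\]
sum to zero. We compute them using \eqref{eq:sc} and $\sn/\cs=\pm i$ at $z=\pm i\rho/\eps$. The first function has residue $w(x)$ at $x\in\mathcal S$ and $-1/2$ at each of $\pm i\rho/\eps$. The second has residue $-w(x)/x^2$ at $x\in\mathcal C$, residue $\eps/\rho^2$ at $0$, and residue $-\eps^2/(2\rho^2)$ at each of $\pm i\rho/\eps$. This proves \eqref{eq:sums}.
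\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
Keep $\rho$, $Q$, and $\eta$ from Section \ref{sec:sharp-tester}. Define $\bar\eps=1-\bar\rho$ by $\bar\eps/\bar\rho=(1+\eta)\eps/\rho$, and take $\mathcal S,\mathcal C,w$ from Lemma \ref{lem:quad} applied to $\bar\eps$. Now set
\[
B^2=L+7\log L,\qquad W=(1-2\eta)\frac{\bar\rho n}{\bar\eps B^2}.
\]
Then $\bar\eps\bar\rho W\le Q/B^2$ and $\bar\rho W\ge\eta Q/2$.

\emph{The priors.} For $\mathcal Z\in\{\mathcal S,\mathcal C\}$, define a finite measure $\nu_{\mathcal Z}$ on $(0,\infty)$ as follows: each nonzero $x\in\mathcal Z$ contributes an atom of size $Ww(x)e^{-\eta\lambda}/\lambda$ at $\lambda=x^2/B^2$. Let $\nu_*$ have density $\eta^5Qe^{-\eta\lambda/2}$, and let
\[
\mu_\yes=\nu_{\mathcal C}+\nu_*,\qquad \mu_\no=\nu_{\mathcal S}+\nu_*.
\]
Let $K\to\infty$ with all other parameters fixed. For $\bullet\in\{\yes,\no\}$, the vector $\lambda^\bullet$ has $K$ independent coordinates. Each is \emph{active} with probability $\|\mu_\bullet\|/K$, and is then drawn from $\mu_\bullet/\|\mu_\bullet\|$. An inactive coordinate equals $0$ in $\lambda^\yes$ and $\bar\eps W/K$ in $\lambda^\no$. Both vectors have one extra coordinate equal to $\bar\rho W-\int\lambda\,d\nu_{\mathcal S}$, which is nonnegative by \eqref{eq:sums}.

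\emph{Indistinguishability.} Let $\mathsf P_\bullet$ be the law of the count of one random coordinate. Then $\mathsf P_\bullet(0)=1-O(1/K)$, and $(K\mathsf P_\bullet(j))_{j\ge1}$ converges in $\ell_1$ to $\phi^\bullet$, where
\[
\phi_j^\yes=\int\frac{e^{-\lambda}\lambda^j}{j!}\,d\mu_\yes,\qquad
\phi_j^\no=\int\frac{e^{-\lambda}\lambda^j}{j!}\,d\mu_\no+\bar\eps W\mathbf 1_{\{j=1\}} .
\]
So the squared affinity of the two count vectors tends to $e^{-H}$, with $H=\sum_{j\ge1}\big((\phi^\yes_j)^{1/2}-(\phi^\no_j)^{1/2}\big)^2$.

Let $\Phi_j(z)=e^{-(1+\eta)\lambda}\lambda^{j-1}/j!$ with $\lambda=z^2/B^2$. Then
\[
\phi_j^\no-\phi_j^\yes=W\Big(\sum_{x\in\mathcal S}w(x)\Phi_j(x)-\sum_{x\in\mathcal C}w(x)\Phi_j(x)\Big),
\]
where the term $x=0$ accounts for the inactive coordinates. For $z=x\pm iB^2/2$, we have $\operatorname{Re}\lambda=|\lambda|-B^2/2$. Using $a^{j-1}/(j-1)!\le e^a$ with $a=(1+\eta/2)|\lambda|$, we obtain
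\[
|\Phi_j(z)|\le e^{(1+\eta)B^2/2}(1+\eta/2)^{1-j}e^{-\eta x^2/(2B^2)} .
\]
Since $1\le\eta B^2\le2$, inequality \eqref{eq:quad} with $y=B^2/2$ yields
\[
|\phi_j^\no-\phi_j^\yes|\lesssim Qe^{-B^2/2}(1+\eta/2)^{-j}.
\]
The common part $\nu_*$ ensures that $\phi_j^\bullet\ge\eta^5Q(1+\eta/2)^{-j-1}$. Therefore
\[
H\le\sum_{j\ge1}\frac{(\phi_j^\no-\phi_j^\yes)^2}{\phi_j^\yes}\lesssim Qe^{-B^2}\eta^{-6}=\frac hL .
\]
This gives condition (i) of Fact \ref{fact:lecam}.

\emph{The Yes prior.} By \eqref{eq:sums}, the expected support size of $\lambda^\yes$ is at most
\[
1+WB^2\bar\eps/\bar\rho+2\eta^4Q\le(1-\eta)n.
\]
By the Chernoff bound, the support size exceeds $n$ with probability $e^{-\Omega(\eta^2n)}\le\delta/100$.

\emph{The No prior.} Let $J$ be the sum of the extra coordinate and the active coordinates of $\lambda^\no$. Then $\E J=\bar\rho W+4\eta^3Q=(1+O(\eta^2))\bar\rho W$. For $|q|\le\eta/4$,
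\[
\log\E e^{q(J-\E J)}\le\int(e^{q\lambda}-1-q\lambda)\,d\mu_\no\le q^2\int\lambda^2e^{\eta\lambda/4}\,d\mu_\no\lesssim q^2\bar\rho W/\eta .
\]
Take $|q|$ to be a small constant multiple of $\eta^2$. This shows that $|J-\bar\rho W|\le\eta\bar\rho W/2$, except with probability $2e^{-\Omega(\eta^4Q)}\le\delta/200$.

As $K\to\infty$, the sum of the inactive coordinates tends to $\bar\eps W$ in probability, even after $n$ of them are removed. Hence, for large $K$, with probability at least $1-\delta/100$,
\[
\frac{T(\lambda^\no)}{\|\lambda^\no\|_1}\ge\frac{\bar\eps}{\bar\eps+(1+\eta)\bar\rho}=\eps,\qquad\|\lambda^\no\|_1\ge W_0:=(1-\eta)W .
\]
Finally, $\Pr[\Poi(W_0)<(1-2\eta)W]\le e^{-\eta^2W/2}\le\delta/100$. Fact \ref{fact:lecam} gives
\[
m^*(n,0,\eps,\delta)\ge(1-2\eta)W=\left(1-O\left(\frac{\log L}L\right)\right)\frac{\rho n}{\eps L}.\qedhere
\]
\end{proof}

\subsection{Tolerant testing}

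We begin with a standard two-point bound. Put mass $1-a$ on one element and spread mass $a$ evenly over $K$ others. Then $\Delta_n\le a$, and $\Delta_n\to a$ as $K\to\infty$. Comparing $a=\eps_1$ with $a\downarrow\eps_2$ in Fact \ref{fact:lecam} gives, with $\gamma=\eps_2-\eps_1$,
\begin{equation}\label{eq:twopoint}
m^*\gtrsim\frac{h}{-\log\big(\sqrt{\eps_1\eps_2}+\sqrt{(1-\eps_1)(1-\eps_2)}\big)}\gtrsim\frac{\eps_2(1-\eps_2)h}{\gamma^2}.
\end{equation}
The second inequality is the standard bound $-2\log\Aff\le\chi^2$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:tol}]
Constants may depend on $c$. If $n/h$ is bounded, use \eqref{eq:twopoint}. If $n/h$ is large and $\eps_2/\gamma$ is bounded, use Theorem \ref{thm:sharp} and $m^*(n,\eps_1,\eps_2,\delta)\ge m^*(n,0,\eps_2,\delta)$. We may thus assume that both $n/h$ and $\eps_2/\gamma$ are large. Below, $o(\cdot)$ refers to both tending to infinity.

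\emph{Two distributions on the line.} Let $X^\yes$ have density $\kappa$, and let $\Pr[X^\no=x]=\kappa(x)$ for $x\in\mathbb Z$. By Poisson summation, the latter is a probability distribution, with characteristic function $\sum_{q\in\mathbb Z}\widehat\kappa(\xi+2\pi q)\ge\widehat\kappa(\xi)$. The inequality is strict near $\xi=2\pi$. Write $e_\bullet=\E|X^\bullet|$. The formula $|x|=\frac1\pi\int_{\mathbb R}(1-\cos\xi x)\xi^{-2}d\xi$ shows that $\zeta:=e_\yes-e_\no$ is a positive absolute constant. Set
\[
\ell=\log(e+n/h),\quad \eps=\frac{\eps_1+\eps_2}2,\quad b=\frac{\zeta\eps(1-\eps)}{5\gamma},\quad V=\frac{(n-1)b^2}{\ell},\quad W=\frac{5V}{\eps(1-\eps)} .
\]
Then $b\to\infty$, $\zeta V/b=\gamma W$, and $W\asymp\eps_2r/\gamma^2$.

\emph{Indistinguishability.} Let $\Lambda(z)=(b+z)^2/\ell$ and $\pi_j(z)=e^{-\Lambda(z)}\Lambda(z)^j/j!$. Then $\sum_j|\pi_j(x+iy)|=e^{2y^2/\ell}$. Poisson summation gives
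\[
\E\pi_j(X^\no)-\E\pi_j(X^\yes)=\sum_{q\ne0}\int_{\mathbb R}\kappa(x)\pi_j(x)e^{2\pi iqx}\,dx .
\]
Shift the $q$-th integral to $\operatorname{Im}z=\ell\sgn q$ and use \eqref{eq:kernel}. It follows that the mixtures $\Poi(\Lambda(X^\yes))$ and $\Poi(\Lambda(X^\no))$ are at total variation distance $O(\sum_{q\ge1}e^{(3-2\pi q)\ell})=O(e^{-3\ell})$.

Now condition both variables on $|X^\bullet|\le R_0:=e^{\ell/8}$. The distance becomes $O(R_0^{-9})=o(h/n)$. Let $X_1,\dots,X_{2n-2}$ be independent copies of the conditioned $X^\bullet$, and call $(\Lambda(X_i))_i$ the \emph{block}. The counts of the two blocks have squared affinity $e^{-o(h)}\ge\delta^{1/100}$.

\emph{Separation.} By Hoeffding's inequality, with probability at least $1-\delta/100$, each of $\sum X_i$, $\sum|X_i|$, $\sum X_i^2$, and $\sum\sgn X_i$ is within $O(R_0^2\sqrt{nh})=o(n/R_0)$ of its mean. On this event, the $n-1$ smallest $X_i$ sum to
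\[
\sum_i\min\{X_i,0\}+O\Big(R_0\Big|\sum_i\sgn X_i\Big|\Big)=-(n-1)(e_\bullet+o(1)),
\]
and $\sum X_i^2=O(n)$. So the block has total intensity $2V+o(V/b)$, and its $n-1$ smallest entries sum to $V-(2e_\bullet+o(1))V/b$.

We append the same deterministic coordinates to both blocks. First, add many coordinates, each arbitrarily small, with total
\[
d=\eps W-V+(e_\yes+e_\no)V/b\in[0,\eps W].
\]
Second, add one coordinate equal to $W-2V-d\ge3V$, which exceeds every entry of the block. The resulting vectors satisfy
\[
\|\lambda^\bullet\|_1=(1+o(\gamma))W,\qquad T(\lambda^\yes)=(\eps-\gamma+o(\gamma))W,\qquad T(\lambda^\no)=(\eps+\gamma+o(\gamma))W .
\]
Since $W/h\to\infty$, Fact \ref{fact:lecam} with $W_0=W/2$ gives $m^*\ge W/4$.
\end{proof}

Theorem \ref{thm:large} is proved in Appendix \ref{app:large}.

\appendix

\section{Proofs of Lemmas \ref{lem:band}, \ref{lem:conc}, and \ref{lem:plug}}\label{app:prelim}

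\begin{proof}[Proof of Lemma \ref{lem:band}]
The case $j=0$ is trivial. An entire function $F$ of exponential type at most $\omega$ satisfies $|F(z)|\le e^{\omega|\operatorname{Im}z|}\sup_{\mathbb R}|F|$ \cite[Theorem 6.2.4]{Boas}. Apply this to $g(z^2)$ and to $zg(z^2)$. On $|z|=\sqrt j$ we get $|g(z^2)|\le ae^{\omega|\operatorname{Im}z|}$, where $a$ is either $\sup|g|$ or $j^{-1/2}\sup\sqrt\lambda|g|$.

Write $z=\sqrt je^{i\varphi/2}$ with $|\varphi|\le\pi$, and let $y=\operatorname{Im}z$. Then $\operatorname{Re}z^2=j-2y^2$ and $|y|\ge\sqrt j|\varphi|/\pi$. For $\omega\ge1$, completing the square gives $-2y^2+\omega|y|\le(\omega^2+1)/8-y^2/\omega^2$. By Cauchy's formula and $j!\le e\sqrt j(j/e)^j$,
\[
|g^\sharp(j)|\le\frac{j!\,e^j}{j^j}\cdot\frac a{2\pi}\int_{-\pi}^{\pi}e^{-2y^2+\omega|y|}\,d\varphi\le e\sqrt j\cdot a\,e^{(\omega^2+1)/8}\cdot\frac{\sqrt\pi\,\omega}{2\sqrt j}\le A_\omega a.\qedhere
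\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Rescale so that $A=1$. By the usual proof of Bernstein's inequality, it suffices to show that $\log\E e^{q(f(N_i)-\E f(N_i))}\lesssim q^2v_i$ for $|q|\le1$. The sum over $i$ converges absolutely, since $|f(j)|\le j$.

Let $N,N'$ be independent $\Poi(\lambda)$ variables and let $F=f(N)-f(N')$. By Jensen's inequality, it is enough to bound $\log\E\cosh(qF)$.

(a) We have $\E\cosh(qF)\le\E\cosh(q(N-N'))=\exp(2\lambda(\cosh q-1))$.

(b) Here $|F|\le2$, so $\E\cosh(qF)\le e^{2q^2}$.

(c) By (a), we may assume $\lambda\le1$. We have $|F|\le(N-1)_++(N'-1)_+$ and $\E e^{(N-1)_+}=1+O(\lambda^2)$. Hence $\E\cosh(qF)-1\le q^2(\E e^{|F|}-1)\lesssim q^2\lambda^2$.

(d) Here $|F|\le2\sqrt v\,|\sqrt N-\sqrt{N'}|$. The Poisson Chernoff bound and $a\log(a/\lambda)-a+\lambda\ge(\sqrt a-\sqrt\lambda)^2$ give $\Pr[|\sqrt N-\sqrt\lambda|\ge x]\le2e^{-x^2}$. So the symmetric variable $F$ is sub-Gaussian with variance proxy $O(v)$.
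\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plug}]
Let $t=(1-\alpha)\tau$, $a=1-e^{-\alpha}\ge\alpha-\alpha^2/2$, and $b=e^{-\alpha t}$. Since $\max\{x,b\}\le b+(1-b)x$ for $x\in[0,1]$,
\[
\E e^{-\alpha\min\{N_i,t\}}\le\varphi(\lambda_i),\qquad\varphi(\lambda):=b+(1-b)e^{-a\lambda}.
\]
From $T(N)\ge\sum_i\min\{N_i,t\}-nt$, we get $\E e^{-\alpha T(N)}\le b^{-n}\prod_i\varphi(\lambda_i)$.

For $\lambda\ge\tau$, we have $\varphi(\lambda)/b\le1+e^{-\alpha^2\tau/2}$. For $\lambda\le\tau$, the log-convexity of $\varphi$ and $\varphi(0)=1$ give $\varphi(\lambda)\le(2b)^{\lambda/\tau}\le e^{-\alpha(1-2\alpha)\lambda}$. Use the first bound for the $n$ largest intensities and the second for the rest.
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{app:large}

Write $\xi=\max\{\eps_1,\rho\}\le1/2$ and, in this section, $\ell=\log(e+\rho^2n/h)$.

\paragraph{Lower bound.}
The affinity in \eqref{eq:twopoint} is at least $\sqrt{\xi/2}\ge\xi$, which gives the third term.

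For the second term, compare the uniform distribution on a random $n$-subset of $[K]$ with the uniform distribution on $[K]$, as $K\to\infty$. Conditioned on having no repeated element, the two samples have the same law. For $m\le n/2$ samples, the squared affinity is therefore at least $(1-o(1))e^{-m^2/n}$. Fact \ref{fact:lecam} gives $m^*\gtrsim\min\{n,\sqrt{nh}\}$.

The first term follows from Theorem \ref{thm:sharp} if $\rho^2n/h\ge e^{L_0}$. Otherwise it is at most a constant times the second.

\paragraph{Upper bound.}
Choose a large constant $C$, and then a small constant $c>0$. We distinguish three cases.

\emph{Case 1: $h\ge cn$.} If $\xi\ge10^{-4}$, use Theorem \ref{thm:tol}. Otherwise, draw $m\ge4n$ samples and answer Yes if and only if some $n$ elements cover at least half of them. In the Yes case, the error is at most $2^m\xi^{m/2}$. In the No case, an error requires disjoint sets $I,J$ of positions, with $|I|\le n$ and $|J|\ge m/4$, such that every sample in $J$ repeats one in $I$. This has probability at most $3^m\xi^{m/4}$. Both errors are at most $\xi^{m/8}$, so $m=O(n+h/\log(1/\xi))$ suffices.

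\emph{Case 2: $h<cn$ and $\rho\ge c$.} Use Theorem \ref{thm:tol}.

\emph{Case 3: $h<cn$ and $\rho<c$.} Let $B^2=\ell/4$, $m=C(\rho n/\ell+\sqrt{nh})$, and $\mu=B^2m^2/n$. For small $c$ we have $B^2m\le n$. Draw $\Poi(m)$ samples and let $U=\sum_i\psi^\sharp(N_i)$, where
\[
\psi(\lambda)=\lambda-\sin^2(B\sqrt\lambda)/B^2\asymp\min\{\lambda,B^2\lambda^2\}.
\]
In the Yes case, the intensities that are at least $m/(4n)$ sum to at least $m/4$, so $\E U\gtrsim\mu$. In the No case, the $n$ largest intensities sum to at most $\rho m$ and the others are at most $\rho m/n$. Hence $\E U\lesssim\rho m+\rho\mu\le(4/C+c)\mu$.

By Lemmas \ref{lem:band} and \ref{lem:conc}(a,c), with probability at least $1-\delta/2$,
\[
|U-\E U|\le\tfrac12\E U+O(\ell e^{\ell/4}h).
\]
The last term is $O(\mu/C^2)$, because $\mu\gtrsim C^2he^\ell/\ell$. None of these implied constants depends on $C$ or $c$. So comparing $U$ with a suitable constant multiple of $\mu$ distinguishes the two cases. Since $m\ge Ch$, stopping after $4m$ samples adds at most $\delta/2$ to the error. \qed

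\end{document}
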